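# Two letters suffice: the exact growth rates of careful and subset synchronization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vorel proved that careful synchronization and subset synchronization can require words of length $2^{\Omega(n)}$ in strongly connected binary automata with $n$ states. He left open the true exponents, and whether binary automata are the hardest case. We determine the exponents, and in each case two letters give the same exponent as arbitrary alphabets.

The careful synchronization threshold is $3^{n/3}$ and the subset synchronization threshold is $2^n$, both up to polynomial factors. For strongly connected automata, the subset threshold drops to $2^{n/2+o(n)}$. We also show that two generators attain the maximal diameter of a transformation semigroup, including the second-order term in the exponent.

## 1. Introduction

A *partial automaton* (PFA) has a finite state set $Q$ and letters acting on $Q$, on the right, as partial maps. A word is *total* if it is defined on every state. A *DFA* is a PFA whose letters are all total. A *reset word of* $S\subseteq Q$ is a word $w$ that is defined on every state of $S$ and satisfies $|Sw|=1$. While a word is applied to $S$, the states in the current image are called *active*.

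The following maxima range over automata with at most $n$ states.

- $\mathrm{car}(n)$ is the maximum length of a shortest reset word of $Q$, over PFAs that have one.
- $\mathrm{sub}(n)$ is the maximum length of a shortest reset word of $S$, over DFAs and subsets $S$ that have one.
- $\mathrm{diam}(n)$ is the maximum *diameter* of a DFA. The diameter is the least $L$ such that every word acts like some word of length at most $L$.

The subscript $2$ restricts to two letters, and the superscript $\mathrm{sc}$ to strongly connected automata.

### Previous results

Vorel [V] proved $\mathrm{sub}_2^{\rm sc}(n)\ge 2^{n/61}$ and $\mathrm{car}_2^{\rm sc}(n)\ge2^{n/36}$ for infinitely many $n$. He remarked that "it may happen that binary cases are the hardest possible". The best previous bounds known to us are as follows.

| Quantity | Lower bound | Upper bound |
|---|---|---|
| $\mathrm{car}$ | $\Omega(3^{n/3})$ [M] | $3^{n/3+o(n)}$ [R80, GGJ] |
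| $\mathrm{car}_2$ | $\Omega(2^{n/3})$ [R25] | $3^{n/3+o(n)}$ |
| $\mathrm{car}_2^{\rm sc}$ | $\Omega(2^{n/3}n^{-3/2})$ [BDZ] | $3^{n/3+o(n)}$ |
| $\mathrm{sub}$ | $\Omega(2^n/\sqrt n)$ [Bu] | $2^n$ |
| $\mathrm{sub}_2$ | $3^{n/3-o(n)}$ [dB] | $2^n$ |
| $\mathrm{sub}^{\rm sc}$ | $\Omega(2^{n/2}/\sqrt n)$ [dB] | $2^n$ |
| $\mathrm{sub}_2^{\rm sc}$ | $3^{n/6-o(n)}$ [dB] | $2^n$ |

Panteleev [P] proved $\mathrm{diam}(n)=2^n\exp\big((1+o(1))\sqrt{(n/2)\ln n}\big)$, using exponentially many letters for the lower bound. Ryzhikov [R25] attained this with a sufficiently large constant alphabet. For two letters he obtained $\Omega(4^{n/5})$, while the bound on $\mathrm{sub}_2$ in the table implies $3^{n/3-o(n)}$.

### New results

We close all the exponential gaps above. There is a constant $C$ such that the following hold for all large $n$.

**Theorem 1.** $\;n^{-C}\,3^{n/3}\le \mathrm{car}_2^{\rm sc}(n)\le \mathrm{car}(n)\le n^{C}\,3^{n/3}$.

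**Theorem 2.** $\;n^{-C}\,2^n\le \mathrm{sub}_2(n)\le\mathrm{sub}(n)<2^n$.

**Theorem 3.** $\;n^{-C}\,2^{n/2}\le \mathrm{sub}_2^{\rm sc}(n)\le \mathrm{sub}^{\rm sc}(n)\le 2^{n/2}\,e^{(1+o(1))\sqrt{n\ln n}}$.

**Theorem 4.** $\;\mathrm{diam}_2(n)=2^n\exp\big((1+o(1))\sqrt{(n/2)\ln n}\big)$.

All four lower bounds are new, as are the upper bounds in Theorems 1 and 3. Theorems 2 and 3 show that strong connectivity exactly halves the exponent of subset synchronization. Thus the doubling of states in Vorel's reduction to strongly connected DFAs is asymptotically unavoidable.

Sections 2–4 prove the lower bounds, and Sections 5–6 the upper bounds. Section 7 gives consequences for pairs of nonnegative matrices.

## 2. Two tools

### Encoding by two letters

A *core* of a PFA is a set $K\subseteq Q$ such that on each state outside $K$, all letters are defined and agree. A family of automata is *narrow* if it has $O(1)$ letters and cores of size $O(\log|Q|)$.

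The usual binary encoding [V, Lemma 6] multiplies the number of states by the alphabet size. We only need to multiply the core. A related refinement appears in [BDZ].

Let $A$ have letters $x_1,\dots,x_c$ and core $K$. The automaton $\hat A$ has states $(q,i)\in Q\times\{1,\dots,c\}$, where $(q,1),\dots,(q,c)$ are identified whenever $q\notin K$. Its two letters act by
$$(q,i)\alpha=(qx_i,1),\qquad (q,i)\beta=(q,\min(i+1,c)).$$
This is well defined, and $\hat A$ has $|Q|+(c-1)|K|$ states. For a narrow family, the encoding therefore costs only $O(\log|Q|)$ extra states.

**Lemma 5.** Suppose $x_c$ is total.

1. If $A$ is a DFA, or is strongly connected, then so is $\hat A$.
2. If $S$ has a shortest reset word of length $L$, then $S\times\{1\}$ has a shortest reset word of length at least $L$. If $S=Q$, the same holds for the whole state set of $\hat A$.
3. The diameter of $\hat A$ is at least that of $A$.

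*Proof.* Decode a binary word $v=\beta^{j_1}\alpha\cdots\beta^{j_d}\alpha\beta^j$ as $w=x_{i_1}\cdots x_{i_d}$, where $i_s=\min(j_s+1,c)$. Then $|w|\le|v|$ and
$$(q,1)v=(qw,\min(j+1,c)),\tag{1}$$
with either side defined exactly when the other is. Every word $w$ is the decoding of some $v$ with $j=0$. The word $\beta^c\alpha$ is total and maps all states into $Q\times\{1\}$. The three claims follow from these facts. ∎

### A clock

A *transversal* of a partition contains exactly one element of each block. A *partial transversal* contains at most one.

**Lemma 6.** For each $k\ge2$ there are a PFA with four letters and $O(\log k)$ states, a partition of its states, and distinct transversals $C_1,\dots,C_k$ with the following properties.

- For $i<k$, exactly one letter is defined on $C_i$, and it maps $C_i$ onto $C_{i+1}$.
- No letter is defined on $C_k$.

*Proof.* Put $\ell=\lceil\log_2k\rceil$. The blocks $\{j\}\times\{0,1\}$, for $0\le j<\ell$, store $\ell$ bits. One further block, with states $h_{j,b}$ for $0\le j<\ell$ and $b\in\{0,1\}$, stores a position and a carry. For $b,d\in\{0,1\}$, the letter $x_{b,d}$ has exactly these transitions:
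$$(j,a)\mapsto(j-1,a)\quad(j\ne0),\qquad (0,d)\mapsto(\ell-1,(b+d)\bmod2),$$
$$h_{j,b}\mapsto h_{j+1,bd}\quad(j<\ell-1),\qquad h_{\ell-1,b}\mapsto h_{0,1}\quad(\text{only if }bd=0).$$

At most one letter is defined on a given transversal, and its image is again a transversal. Start with all bits zero and with $h_{0,1}$. Each group of $\ell$ letters adds one to the stored number, until overflow leaves no letter defined. This forced path contains at least $2^\ell\ge k$ transversals. They are distinct because the path terminates. Take the last $k$. ∎

The *rewind map* sends every block of the clock to its element in $C_1$.

## 3. The lower bound for careful synchronization

We implement the classical ternary counter [R80, M] on a ring that rotates under every letter.

Take the clock of Lemma 6 and add a fifth clock letter $z$, the restriction of the rewind map to $C_k$. Now exactly one clock letter is defined on each $C_i$. Starting from $C_1$, the letter $z$ occurs at every $k$-th step.

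Our automaton has three parts:

- the clock;
- a *control* $\{e,c_0,c_1,h\}$, whose states mean erase, carry 0, carry 1 and halt;
- a *ring* of $k$ cells $\{i\}\times\{0,1,2\}$, for $0\le i<k$.

Every letter sends $(i,d)$ to $(i-1,d)$ when $i\ne0$. The clock, the control and cell $0$ form the core. The letters act on the core as follows, and unlisted transitions are undefined.

- **Restart $\rho$.** It rewinds the clock, sends every control state to $e$, and sends all of cell $0$ to $(k-1,0)$.
- **Erase $E_x$,** for each clock letter $x$. It acts as $x$ on the clock and sends all of cell $0$ to $(k-1,0)$. It sends $e$ to $e$ if $x\ne z$, and to $c_1$ if $x=z$.
- **Increment $I_{x,b,d}$,** for each clock letter $x$, carry $b\in\{0,1\}$ and digit $d\in\{0,1,2\}$. Write $b+d=3b'+d'$ with $0\le d'<3$. The letter acts as $x$ on the clock and sends $(0,d)$ to $(k-1,d')$. If $x\ne z$, it sends $c_b$ to $c_{b'}$. If $x=z$, it sends $c_b$ to $c_1$ when $b'=0$, and to $h$ when $b'=1$.
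- **Finish $\varphi$.** It sends every core state other than $e,c_0,c_1$ to $h$.
- **Connect $\psi$.** It permutes the core states other than $e,c_0,c_1$ in a single cycle.

This is a narrow family with $3k+O(\log k)$ states.

**Lemma 7.** The automaton is strongly connected, and $Q$ has a reset word. Every reset word of $Q$ contains $\varphi$ or $\psi$. Every total word containing $\varphi$ or $\psi$ has length greater than $k3^k$.

*Proof.* Letters other than $\varphi,\psi$ preserve the three parts. Hence every reset word of $Q$ contains $\varphi$ or $\psi$.

Consider a total word containing one of these letters, and its prefix before the first such occurrence. The prefix starts with $\rho$, the only total letter. Throughout the prefix every ring cell contains an active state, since the letters rotate the cells.

After the last $\rho$ in the prefix, the clock is at $C_1$ and the only active control state is $e$. The next $k$ letters are forced to be erase letters. They leave exactly the digit $0$ active in each cell, the clock at $C_1$, and the control at $c_1$.

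From then on, each letter is forced by the clock, the carry and the digit in cell $0$. Each group of $k$ letters adds one to the ternary number on the ring. The control reaches $h$ only at overflow, after $k3^k$ such letters. Neither $\varphi$ nor $\psi$ is defined on the active set before then. This proves the length bound. The forced word just described, followed by $\varphi^k$, resets $Q$.

Every state therefore reaches $h$. From $h$, powers of $\psi$ reach all clock states and all of cell $0$. The letter $I_{x,0,d}$ takes $(0,d)$ to $(k-1,d)$, from which all $(i,d)$ are reached. Finally, $h\rho=e$, $eE_z=c_1$, and $c_1I_{x,1,0}=c_0$ for $x\neq z$. So the automaton is strongly connected. ∎

Apply Lemma 5 with $x_c=\rho$, and take the largest $k$ for which the result has at most $n$ states. Then $k=n/3-O(\log n)$, which proves the lower bound in Theorem 1.

## 4. Lower bounds for subsets and diameter

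To approach $2^n$, almost every state must store a full bit by being active or inactive. An undefined transition can certify that a state is inactive, but no transition can certify that it is active. We overcome this with a counting argument in the spirit of Immerman and Szelepcsényi [I, S]. Machine simulations over larger alphabets were used for related purposes in [FK, R25].

### Ring programs

Consider a ring with cells $\mathbb Z_m$. It holds $k=\lfloor m/2\rfloor$ tokens, initially in cells $0,\dots,k-1$.

A *ring program* is a deterministic Turing machine, independent of $m$. Its work tape has $O(\log m)$ cells and initially contains $m$ in binary. It has three additional commands:

- **shift** moves the content of every cell $i$ to cell $i-1$;
- **swap** exchanges the contents of cells $0$ and $1$;
- **read** branches according to whether cell $0$ is occupied.

By counting shifts, a program can inspect any cell or exchange any two adjacent cells, and then restore the position of the ring.

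**Proposition 8.** Fix a ring program and one of its states $p$. There is a narrow family of PFAs $A_m$, with $m+O(\log m)$ states and subsets $S,T$, having the following properties.

1. The ring cells are states, and all of them lie in $T$. The ring cells in $S$ are the initially occupied ones. The core consists of all states except cells $2,\dots,m-1$, which every letter shifts. Some letter shifts the entire ring.
2. If the program is in state $p$ at time $t$, then some word $w$ defined on $S$ satisfies $Sw\subseteq T$ and moves every token to its position at time $t$.
3. If $w$ is defined on $S$ and $Sw\subseteq T$, then at some time $t\le|w|$ the program is in state $p$, with every token in the position to which $w$ moves it.

*Proof.* We first eliminate **read**. Introduce a command **check**, which blocks if cell $0$ is occupied and otherwise does nothing. Replace each **read** by the following nondeterministic subroutine, which uses new machine states and a separate track of the work tape.

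> Repeat $m$ times: guess whether cell $0$ is empty; if the guess is "empty", execute **check**; then shift. Block unless exactly $m-k$ guesses were "empty". Otherwise branch according to the first guess.

In a completed call, the cells guessed empty form an $(m-k)$-element subset of the $m-k$ empty cells. Hence every guess was correct. The ring has made one full turn, so the call has exactly the effect of **read**. Conversely, correct guesses never block.

The resulting machine has a fixed finite list of instructions. Each instruction specifies a current state and scanned symbol, a new state and symbol, a head move, and at most one of **shift**, **swap** and **check**. Let $\Lambda$ be its tape alphabet and $s=O(\log m)$ its tape length.

The states of $A_m$ are:

- the ring cells;
- the machine states;
- the tape states $\mathbb Z_s\times\Lambda$, where an active $(i,a)$ means that the symbol at offset $i$ from the head is $a$;
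- the states of a clock $C_1,\dots,C_m$ from Lemma 6.

Let $S$ encode the initial configuration, with the clock at $C_m$. Let $T$ consist of all ring cells, all tape states, the state $p$, and $C_m$.

The four clock letters act on the clock as in Lemma 6. They shift the ring and fix all machine and tape states. In addition, each instruction gives one letter, which acts as follows.

- Among machine states, it is defined only on the instruction's current state, which it sends to the new state.
- At tape offset $0$, it is defined only on the scanned symbol, which it replaces by the new symbol. It then translates all offsets according to the head move.
- On the ring, it performs **swap** or **check** if required, and then shifts once. Here **check** is the identity with cell $0$ removed from its domain.
- On the clock, it is defined only on $C_m$. It fixes $C_m$ pointwise if the instruction's command is **shift**, and otherwise rewinds it.

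When the clock is at $C_m$, the available letters are exactly the executable instructions. A **shift** instruction is carried out by its letter alone. Any other instruction is followed by $m-1$ forced clock letters, so the accompanying rotations add up to a full turn.

Thus the words defined on $S$ that leave the clock at $C_m$ correspond to the runs of the machine, with at least one letter per step. The three claims follow. ∎

### The program

Our program repeats the following round forever. It follows the pattern of Panteleev's construction [P].

1. While the tokens do not fill cells $m-k,\dots,m-1$, find the lowest token whose next cell is empty. Move it up one cell, and slide all lower tokens down to the start of the ring, preserving their order.
2. Slide all tokens back to cells $0,\dots,k-1$, preserving their order.
3. Apply the permutation $\sigma$ that cyclically permutes consecutive groups of $2,3,5,\dots$ cells, using as many primes as fit into $k$ cells.
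4. Pass through the state $p$, which is visited at no other time.

All of this needs only a constant number of counters of size at most $m$, so it is a ring program. Step 1 enumerates all $k$-subsets in colexicographic order, so a round takes at least $\binom mk$ steps. After $j$ rounds, the tokens have been permuted by $\sigma^j$. By the prime number theorem,
$$\operatorname{ord}\sigma=\exp\big((1+o(1))\sqrt{k\ln k}\big).$$

Apply Proposition 8. Complete $A_m$ to a DFA $A$ by sending undefined transitions to a new sink $\bot\notin T$. Let $K$ be the core of $A$, including $\bot$. Then:

> $(*)$ Some word maps $S$ into $T$, and every such word has length at least $\binom mk\ge2^m/(m+1)$.

**Proof of Theorem 4.** Take a word $w$ corresponding to $\operatorname{ord}\sigma$ rounds. It maps $S$ into $T$ and fixes cells $0,\dots,k-1$. By Proposition 8(3), any word with the same action corresponds to $j\ge1$ rounds with $\sigma^j=1$. Its length is therefore at least $\binom mk\operatorname{ord}\sigma$. Lemma 5, with $m=n-O(\log n)$, gives the lower bound. The upper bound is Panteleev's theorem [P]. ∎

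In the next two proofs, every new letter shifts the cells outside the core, so the families remain narrow.

**Proof of Theorem 2.** Add a sink $d$, and a letter $\varphi$ that sends $K\cap T$ to $d$ and $K\setminus T$ to $\bot$. If $Sw\subseteq T$, then $w\varphi^m$ resets $S\cup\{d\}$.

Conversely, a reset word of $S\cup\{d\}$ must map this set to $d$. It therefore contains $\varphi$ and never activates $\bot$. Its prefix before the first $\varphi$ must map $S$ into $T$. Now $(*)$ and Lemma 5 give the lower bound.

The upper bound holds because the prefixes of a shortest reset word lead to distinct subsets. ∎

**Proof of the lower bound in Theorem 3.** We adapt Vorel's swap congruence [V]. Add to $A$ two states $d_1,d_2$ fixed by the old letters, and enumerate
$$K\cup\{d_1,d_2\}=\{q_1,\dots,q_\ell\},\qquad q_1=d_1,\quad q_\ell=d_2.$$
Replace each state $q$ by two states $(q,b)$, for $b\in\mathbb Z_2$. The old letters, and all transitions from states outside the core, preserve $b$. Add two letters:
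$$(q_i,b)\varphi=\begin{cases}(d_1,b+1)&\text{if }q_i\in K\setminus T,\\(d_1,b)&\text{otherwise,}\end{cases}\qquad
(q_i,b)\psi=\begin{cases}(q_{i+1},b)&\text{if }i<\ell,\\(q_2,b+1)&\text{if }i=\ell.\end{cases}$$
Every letter commutes with flipping $b$. Hence no word merges $(q,0)$ with $(q,1)$.

Put $S'=(S\cup\{d_1,d_2\})\times\{0\}$. If $Sw\subseteq T$, then $w\varphi^m$ resets $S'$.

Any reset word of $S'$ contains a new letter, since it must merge $(d_1,0)$ and $(d_2,0)$. The first new letter cannot be $\psi$, which would activate both copies of $q_2$. So it is $\varphi$. The preceding prefix must map $S$ into $T$, since otherwise both copies of $d_1$ would become active.

The DFA is strongly connected. The word $\varphi^m$ takes each state to a copy of $d_1$. From there, powers of $\psi$ reach both copies of every $q_i$ with $i\ge2$. Then $\varphi$ reaches both copies of $d_1$, and shifts from cell $0$ reach both copies of the ring.

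There are $2m+O(\log m)$ states, so $(*)$ and Lemma 5 give the bound. ∎

## 5. Strong connectivity halves the exponent

We prove the upper bound in Theorem 3 by a dichotomy. A strongly connected DFA either has few images $Qw$, or has few kernel classes of words of minimum rank. Either property yields short reset words of subsets.

### A hypergraph inequality

Consider a finite set $V$ covered by nonempty subsets called *edges*. Two points are *twins* if they lie in the same edges. An *exact transversal* is a subset of $V$ that meets every edge in exactly one point. The next bound is related to the Moon–Moser theorem [MM], but it takes twins into account.

**Lemma 9.** A hypergraph with $n$ points and $t$ twin classes has at most $(8/9)^t(3/2)^n$ exact transversals.

*Proof.* Give a twin class of size $s$ the weight $\frac89(\frac32)^s$. This weight is at least $s$ and at least $(4/3)^s$. For a union $U$ of classes, let $g(U)$ be the product of their weights. We prove the bound $g(V)$ by induction on $n$. The case $n=0$ is trivial.

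Choose an edge $F$ that minimizes $g(F)$. For $v\in F$, let $\Gamma(v)$ be the union of the edges containing $v$.

Suppose an exact transversal $B$ contains $v$. Then $B\setminus\{v\}$ is an exact transversal of the hypergraph on $V\setminus\Gamma(v)$ whose edges are the nonempty sets $E\setminus\Gamma(v)$. The twin classes of that hypergraph are exactly the old classes outside $\Gamma(v)$. By induction, it suffices to prove
$$\sum_{v\in F}\tau(v)\le g(F),\qquad\text{where }\ \tau(v)=\frac1{g(\Gamma(v)\setminus F)}.\tag{2}$$

Let $F_0$ be the set of points of $F$ that lie in no other edge. It is empty or a single twin class, and $\tau=1$ on it. Put $U=F\setminus F_0$ and $u=|U|$.

Let $v\in U$, and let $E\ne F$ be an edge containing $v$. Minimality of $F$ gives $E\setminus F\ne\varnothing$ and $g(E\setminus F)\ge g(F\setminus E)$. Since $E$ misses $F_0$, we obtain
$$\tau(v)\le\frac34,\qquad \tau(v)\le\frac1{g(F\setminus E)}\le\frac1{g(F_0)}.\tag{3}$$

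*Case $F_0=\varnothing$.* The sum in (2) is at most $3u/4\le(4/3)^u\le g(F)$.

*Case $|F_0|\ge2$.* Here $g(F_0)\ge|F_0|\ge2$. The sum is at most
$$g(F_0)+\frac u{g(F_0)}\le g(F_0)\Big(1+\frac u4\Big)\le g(F_0)\Big(\frac43\Big)^u\le g(F).$$

*Case $|F_0|=1$.* The sum is at most $1+3u/4$, and $g(F)\ge(4/3)^{u+1}$. This proves (2) unless $u\in\{2,3\}$. For these two values there are two possibilities.

- If $U$ is a single twin class, then $g(F)\ge4u/3\ge1+3u/4$.
- Otherwise some edge $E$ contains a point $v\in U$ and misses another point of $U$. Then $|F\setminus E|\ge2$, so (3) gives $\tau(v)\le9/16$. The sum is at most $37/16<(4/3)^3$ when $u=2$, and at most $49/16<(4/3)^4$ when $u=3$. ∎

### Few images imply small diameter

Let $D(n)$ be the least number such that, in any permutation group of degree at most $n$ with any generating set, every element is a product of at most $D(n)$ generators. Inverses are not allowed in these products. Results of Babai–Seress and Babai [BS, Ba] give
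$$D(n)=e^{(1+o(1))\sqrt{n\ln n}};$$
see also [P]. The following argument is Panteleev's, and we include it for completeness.

**Lemma 10.** A DFA with $n$ states and $M$ distinct images $Qw$ has diameter at most $M(2D(n)+1)$.

*Proof.* The images form a digraph with arcs $Y\to Yx$. Consider a strong component with $\mu$ vertices, and a vertex $X$ in it. Walks within the component act as bijections.

For each $Y$ in the component, choose words $p_Y:X\to Y$ and $q_Y:Y\to X$ of length less than $\mu$, with $p_X$ empty. Let $G$ be the group of permutations of $X$ generated by all loops $p_Yq_Y$ and $p_Yxq_{Yx}$ within the component. These loops have length less than $2\mu$.

If $Z=Yx$ is in the component, then $p_Yx$ acts on $X$ as $(p_Yxq_Z)(p_Zq_Z)^{-1}p_Z$. By induction on its length, every walk from $X$ to $Y$ acts as $gp_Y$ for some $g\in G$. It can therefore be replaced by a walk of length less than $\mu(2D(n)+1)$ with the same action on $X$.

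A walk from $Q$ meets each component in one interval. Replace each interval in this way and sum the lengths, including the connecting letters. ∎

### Proof of the upper bound in Theorem 3

Take a strongly connected DFA with $n$ states, and a subset $S$ that has a reset word. Let $r$ be the minimum size of an image $Qw$. Call the images of size $r$ *edges*.

Every word maps every edge bijectively onto an edge. By strong connectivity, the edges cover $Q$. Let $t$ be the number of twin classes of this hypergraph.

**Case $t\le n/2$.** Every image $Qw$ is a union of edges, and hence a union of twin classes. So there are at most $2^{n/2}$ images. By Lemma 10, $S$ has a reset word of length at most $2^{n/2}(2D(n)+1)$.

**Case $t>n/2$.** By Lemma 9, there are at most $(8/9)^{n/2}(3/2)^n=2^{n/2}$ exact transversals.

There is a word $z$ with $|Qz|=r$ and $|z|\le n^3$. Indeed, every set of more than $r$ states contains a pair that can be merged, and a shortest word merging such a pair has length less than $n^2$.

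Let $u=x_1\cdots x_L$ be a shortest word for which $Suz$ is a singleton, say $\{q\}$. For $0\le i\le L$, put
$$B_i=\{v\in Q:\ v\,x_{i+1}\cdots x_Lz=q\}.$$
The word $x_{i+1}\cdots x_Lz$ maps each edge bijectively onto $Qz$. Hence each $B_i$ is an exact transversal.

If $B_i=B_j$ with $i<j$, then $Sx_1\cdots x_i\subseteq B_j$. We could then delete $x_{i+1}\cdots x_j$ from $u$, contrary to minimality. So the sets $B_i$ are distinct, and $|uz|\le2^{n/2}+n^3$. ∎

## 6. The upper bound for careful synchronization

We prove $\mathrm{car}(n)=O(n^{180}3^{n/3})$, without optimizing the degree. Fix a PFA with $n$ states in which $Q$ has a reset word. We may assume that $n$ is large. Put $N=3^{n/3}$.

A total word $w$ has *rank* $|Qw|$. Its *kernel* $P_w$ is the partition of $Q$ into the fibres of $w$.

**Escape principle.** Let $T\subseteq Q$ be nonempty, and let $\mathcal F$ be a family of sets of size at least two. Then some word $u$ defined on $T$ satisfies $|u|\le|\mathcal F|$ and $Tu\notin\mathcal F$.

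Indeed, a reset word of $Q$ takes $T$ outside $\mathcal F$. The proper prefixes of a shortest word doing so lead to distinct members of $\mathcal F$.

For all integers $p\ge1$ we have
$$p\le\tfrac89\big(\tfrac32\big)^p,\qquad p\le\tfrac{81}{64}\big(\tfrac43\big)^p.\tag{4}$$
Multiplying over blocks shows that a partition of $Q$ into $k$ blocks has at most
$$N\cdot\min\big\{(8/9)^{k-n/3},\ (64/81)^{n/3-k}\big\}\tag{5}$$
transversals.

### Reaching rank $n/3$

This first step follows [GGJ].

**Lemma 11.** Some total word $w_0$ has rank at most $n/3$ and length $O(n^{40}N)$.

*Proof.* Let $L_k$ be the minimum length of a total word of rank at most $k$, and let $w$ attain it. Put $J=40$, and suppose $k>J$.

Assume that $w$ has rank greater than $k-J$. By (5), $P_w$ has at most $n^JN(8/9)^{k-J-n/3}$ partial transversals of size greater than $k-J$. Starting from $Qw$, escape from this family and then apply $w$. This reduces the size of any current image of size greater than $k-J$. At most $J$ repetitions give
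$$L_{k-J}\le(J+1)L_k+Jn^JN(8/9)^{k-J-n/3}.$$
The inequality is trivial if $w$ already has rank at most $k-J$.

Write $L_k=\lambda_kN(8/9)^{k-n/3}$. Since $41(8/9)^{40}<1/2$, we get $\lambda_{k-40}\le\lambda_k/2+40n^{40}$. Also $\lambda_n=0$. Therefore $\lambda_k\le80n^{40}$ for all $k\equiv n\pmod{40}$ with $1\le k\le n$. Choose such a $k$ in $(n/3-40,\,n/3]$. ∎

### From rank $n/3$ to rank one

The argument in [GGJ] loses a superpolynomial factor in this range. We avoid the loss by showing that the rank deficiency can be multiplied by some factor, at a cost polynomial in that factor.

Let $P=P_{w_0}$ have $k_0\le n/3$ blocks. Call a word *good* if it is total and begins with $w_0$. A good word $h$ has *deficiency* $d(h)=k_0-|Qh|$, and its kernel is a coarsening of $P$. Let $M(h)$ be the set of blocks of $P$ that are not blocks of $P_h$. Then $|M(h)|\le2d(h)$.

Define the *cost* of a word by $c(h)=|h|+N$. If $|u|\le N$, then $c(fuh)\le c(f)+c(h)$.

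**Lemma 12.** Let $f$ be good, with deficiency $j\ge1$ and rank $r\ge2$. There is a good word $f'$ of deficiency $j'>j$ such that
$$c(f')\le c(f)+c(w_0)\qquad\text{or}\qquad c(f')\le(j'/j)^{140}c(f).$$

*Proof.* Put $\varepsilon=1/200$ and
$$\mathcal F=\{Qfu:\ fu\text{ is total and }|u|\le N\}.$$
If some $T=Qfu\in\mathcal F$ satisfies $|Tw_0|<r$, take $f'=fuw_0$.

Otherwise every $T\in\mathcal F$ is a partial transversal of $P$ of size $r$. The escape principle then gives
$$|\mathcal F|>N.\tag{6}$$
Call the blocks of $P$ missed by $T$ its *holes*. There are two ways to make progress.

**(a)** *Some $T=Qfu\in\mathcal F$ misses more than $\varepsilon j$ blocks of $P_f$.*

Then $f'=fuf$ has deficiency greater than $(1+\varepsilon)j$ and cost at most $2c(f)$. This suffices, since $(1+\varepsilon)^{140}>2$.

**(b)** *There is an $i\ge1$ such that, for every set $M$ of at most $2^{i+1}j$ blocks of $P$, some $T\in\mathcal F$ has more than $\varepsilon2^{-i}j$ holes outside $M$.*

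We build a word from right to left, starting with $h=f$. While $d(h)<2^ij$, apply the hypothesis to $M(h)$ to obtain $T=Qfu$, and replace $h$ by $fuh$.

Each hole of $T$ outside $M(h)$ is a block of $P_h$ missed by $T$. So each replacement increases the deficiency by more than $\varepsilon2^{-i}j$. After at most $4^i/\varepsilon$ replacements, we have
$$d(h)\ge2^ij,\qquad c(h)\le(200\cdot4^i+1)\,c(f)\le2^{140i}c(f).$$
Take $f'=h$.

It remains to show that (a) or (b) holds. Suppose both fail. We will contradict (6).

Put $M_0=M(f)$. For $i\ge1$, choose a set $M_i$ witnessing the failure of (b) for that $i$. For every $i\ge0$ we have $|M_i|\le2^{i+1}j$, and every $T\in\mathcal F$ has at most $\varepsilon2^{-i}j$ holes outside $M_i$. For $i=0$ this follows from the failure of (a).

*Counting the hole sets.* Let $H$ be the set of holes of $T$ outside $M_0$. Assign each member of $H$ to the least $i\ge1$ for which it lies in $M_i$. Such an $i$ exists, since $\varepsilon2^{-i}j<1$ eventually. The holes assigned to $i$ lie outside $M_{i-1}$, so there are at most $\varepsilon2^{1-i}j$ of them.

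For real $0<b\le a$, a set of at most $a$ elements has at most $(ea/b)^b$ subsets of size at most $b$. The number of possible sets $H$ is therefore at most
$$\prod_{i\ge1}\big(e4^i/\varepsilon\big)^{\varepsilon2^{1-i}j}=(16e/\varepsilon)^{2\varepsilon j}.\tag{7}$$

*Counting the sets $T$ with a given $H$.* Both the size of $T$ and the number of blocks of $P_f$ equal $r$. Hence
$$\sum_{B\in P_f}\big||T\cap B|-1\big|$$
is twice the number of blocks of $P_f$ missed by $T$. Since (a) fails, this sum is at most $2\varepsilon j$.

If $B\in P_f$ is also a block of $P$, then $H$ determines whether $|T\cap B|$ is $0$ or $1$. So there are at most $|B|$ choices for $T\cap B$.

There are at most $j$ other blocks in $P_f$. On such a block, give each subset $X$ the weight $y^{||X|-1|}$, where $y=1/50$. If the block has size $p$, the total weight of its subsets is
$$y+\frac{(1+y)^p-1}{y}\le p(1+y)^p\le(1+y)^4\cdot\frac{81}{64}\Big(\frac43\Big)^p.$$
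The last inequality holds because $p\,(3(1+y)/4)^p$ is maximized over the positive integers at $p=4$.

For each admissible $T$, the product of the weights of its intersections with these blocks is at least $y^{2\varepsilon j}$. Using (4) and $r\le n/3-j$, the number of sets $T$ with a given $H$ is at most
$$y^{-2\varepsilon j}(1+y)^{4j}\Big(\frac{81}{64}\Big)^r\Big(\frac43\Big)^n\le N\Big(50^{2\varepsilon}\cdot1.02^4\cdot\frac{64}{81}\Big)^j.$$

Multiplying by (7) gives
$$|\mathcal F|\le N\Big((160000e)^{1/100}\cdot1.02^4\cdot\frac{64}{81}\Big)^j\le N(1.14\cdot0.86)^j<N.$$
This contradicts (6). ∎

**Proof of the upper bound in Theorem 1.** If $w_0$ has rank one, we are done. Otherwise, by (5), we can escape from the transversals of $P$, starting at $Qw_0$, by a word $u$ of length at most $N$. Then $f=w_0uw_0$ is good, has positive deficiency, and satisfies
$$c(f)\le2c(w_0)\,d(f)^{140}.$$
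Both alternatives of Lemma 12 preserve this inequality while increasing the deficiency. Repeating the lemma produces a word of rank one, of length at most $2c(w_0)n^{140}=O(n^{180}N)$. ∎

## 7. Pairs of nonnegative matrices

Nonnegative matrices correspond to letters of a nondeterministic automaton, with positive entries as transitions.

**Corollary 13.** Up to factors polynomial in $n$, the following hold for pairs of nonnegative $n\times n$ matrices, and also for arbitrary finite sets of them.

1. Among sets having an entrywise positive product, the maximum length of a shortest such product is $3^{n/3}$.
2. Among sets having a zero product, the maximum length of a shortest such product is $2^n$.

For arbitrary sets, the first quantity was known to be $3^{n/3+o(n)}$ [GGJ]. For pairs, the previous lower bound on the second was $\Omega(2^{n/3})$ [R24].

*Proof.* Duplicating a state, with all its incoming and outgoing transitions, does not change which products are positive or zero. So it suffices to give examples with at most $n$ states.

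(1) Gerencsér, Gusev and Jungers [GGJ] bound the length by $2\,\mathrm{car}(n)+n-1$, so Theorem 1 gives the upper bound.

For the lower bound, take the binary encoding of the automaton in Section 3, with $\psi=x_i$. Let $\alpha$ additionally send $(h,i)$ to every state. A reset word, followed by a path to $(h,i)$ and then by $\alpha$, gives a positive product.

Conversely, in any positive product the runs from $Q\times\{1\}$ must use a new transition. Up to and including the first step at which one is available, every run must be defined, since a zero row would persist. By (1), this prefix decodes to a total word ending in $\psi$. Lemma 7 gives the bound.

(2) The upper bound follows by counting subsets of states.

For the lower bound, take the PFA $A_m$ of Section 4, with core $K$, and add a state $\star$. For the old letters, let all undefined transitions, and all transitions from $\star$, lead to the whole set $S$. Add two letters that shift the cells outside the core:

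- $\rho$ sends $K\cup\{\star\}$ to $\star$;
- $\varphi$ sends each state of $K\cap T$ to the empty set, and each state of $(K\setminus T)\cup\{\star\}$ to $S$.

If $w$ is defined on $S$ in $A_m$ and $Sw\subseteq T$, then $\rho^m\varphi w\varphi^m$ sends all states to the empty set.

Now take a shortest word sending $S$ to the empty set. None of its nonempty prefixes leads to a superset of $S$. So it never uses one of the added transitions to $S$, and consequently never activates $\star$.

This word contains a new letter. Its prefix $w$ before the first new letter is defined on $S$ in $A_m$, so a machine state is active after $w$. The next letter therefore cannot be $\rho$. It must be $\varphi$, which forces $Sw\subseteq T$. By $(*)$, $|w|\ge2^m/(m+1)$.

Finally, the encoding of Section 2 and identity (1) apply unchanged to set-valued transitions. They give two matrices of order $m+O(\log m)$. ∎

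## 8. Remaining questions

The exponential growth rates are now determined, but the lower-order factors are not. We do not know whether $\mathrm{car}(n)=\Theta(3^{n/3})$, or whether the subexponential factor in Theorem 3 can be replaced by a polynomial.
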